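\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pone}{\mathcal{P}_1}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\id}{\mathrm{id}}

\title{Recalibrating martingales in adapted Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martingale optimal transport gives the range of prices of a derivative over all martingale models with prescribed one-dimensional marginals. The marginals are never known exactly, so one needs to know how the problem reacts when they are perturbed. Continuity is by now well understood for one asset and two dates, but the quantitative problem has remained open beyond special cases. Our first main result solves it: every martingale can be changed, without anticipating the future, into a martingale with nearby prescribed marginals, at a cost of the order of the \emph{square root} of the Wasserstein distance between the marginals. This holds for any number of dates and assets and any filtration, and requires only a moment of order greater than one. The exponent is optimal, even for polynomial payoffs.

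We deduce sharp stability estimates for European and American price bounds, convergence rates for the standard numerical schemes, and an approximation theorem in adapted Wasserstein distance. Our last main result identifies $N^{-1/4}$ as the minimax rate for estimating price bounds from $N$ observations of each marginal, whatever the number of dates and assets.

\medskip
\emph{Mathematics Subject Classification (2020):} 60G42, 49Q22, 91G20, 62G05.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Pone(\R^n)$ for the probabilities on $\R^n$ with finite first moment and $|\cdot|$ for the $\ell^1$-norm. The Wasserstein distance is
\[ \W(\rho,\rho'):=\inf\{E|Z-Z'| : Z\sim\rho,\ Z'\sim\rho'\}. \]
Classical transport problems with Lipschitz cost depend on their marginals in a Lipschitz way for $\W$. The reason is simple: to change the marginals of a coupling, one moves each coordinate separately.

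For \emph{martingale} couplings this argument is not available, and its conclusion is false. Let $k\geq2$, and let $\lambda$ give mass $1/4$ to each of the points $0$ and $1$ and spread the rest evenly over $1/k,\dots,(k-1)/k$. Draw $Z_1$ from $\lambda$, and obtain $Z_2$ by moving up or down by $1/k$, each with probability $Z_1(1-Z_1)$. The law $\lambda'$ of $Z_2$ then satisfies
\begin{equation}\label{eq:intro}
\W(\lambda,\lambda')\leq \frac1{k^2},\qquad\text{while}\qquad E|Z_2-Z_1|\geq\frac1{6k}
\end{equation}
(see Section \ref{sec:aux}). A martingale with marginals $(\lambda,\lambda)$, on the other hand, cannot move at all. Hence an error $\delta$ in the marginals can cause an error of order $\sqrt\delta$ in the model. We show that nothing worse can happen.

\subsection{Calibrated martingales and adapted Wasserstein distance}

Fix the number $d\geq1$ of assets and the number $T\geq2$ of dates. A \emph{system of marginals} is a family $\mu=(\mu^i_t)_{i\leq d,\,t\leq T}$ in $\Pone(\R)$. It is \emph{admissible} if $\mu^i_1\leq_c\dots\leq_c\mu_T^i$ in convex order for every $i$. Let $\M(\mu)$ be the set of laws of $\R^d$-valued martingales $(X_1,\dots,X_T)$ with $X_t^i\sim\mu_t^i$ for all $i,t$. The upper price bound of a payoff $c\colon(\R^d)^T\to\R$ is
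\[ V(\mu):=\sup_{\pi\in\M(\mu)}\int c\,d\pi. \]

We compare systems of marginals by $\W(\mu,\nu):=\max_{i,t}\W(\mu^i_t,\nu^i_t)$. For measures on $[0,1]$ we also use the distance between the call prices $C_\rho(z):=\int(x-z)^+\rho(dx)$, namely
\[ \zeta(\rho,\rho'):=\int_0^1|C_\rho(z)-C_{\rho'}(z)|\,dz,\qquad \zeta(\mu,\nu):=\max_{i,t}\zeta(\mu_t^i,\nu_t^i). \]
One has $\zeta\leq\W$, and $\zeta$ can be as small as a multiple of $\W^2$.

By a \emph{process} we mean an integrable, adapted, $\R^d$-valued process $X$ on an arbitrary filtered probability space $(\Omega,\F,(\F_t)_{t=1}^T,P)$. Its \emph{defect} is
\[ \max_{i\leq d,\ t<T}E\big|E[X_{t+1}^i|\F_t]-X_t^i\big|, \]
which vanishes exactly for martingales.

\begin{definition}[Randomization]
The \emph{randomization} of $(\Omega,\F,(\F_t),P)$ is its product with $[0,1]^{dT}$ under Lebesgue measure. The new coordinates are denoted by $U^i_t$, and the filtration is $\G_t:=\F_t\vee\sigma(U_s^i:i\leq d,\ s\leq t)$.
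\end{definition}

The randomization reveals nothing about the future: the conditional laws of $X$ given $\G_t$ and given $\F_t$ coincide. For laws $\pi,\pi'\in\Pone((\R^d)^T)$, the same requirement leads to the \emph{adapted Wasserstein distance}, or nested distance \cite{PfPi},
\[ \AW(\pi,\pi'):=\inf E|X-Y|. \]
Writing $x_{1:t}:=(x_1,\dots,x_t)$, the infimum runs over all $X\sim\pi$ and $Y\sim\pi'$ such that, for every $t$, the vector $Y_{1:t}$ is independent of $X$ given $X_{1:t}$, and vice versa.

\subsection{Main results}

\begin{theorem}[Square root stability]\label{thm:main}
Let $X$ be a process with marginals $\mu$ and defect at most $\varepsilon\geq0$, and let $\nu$ be admissible.
\begin{enumerate}[(i)]
\item Assume that $E|X_t^i|^q\leq m^q$ for all $i,t$, where $q>1$ and $m>0$, and set $\delta:=\W(\mu,\nu)+\varepsilon$. Then the randomization carries a martingale $Y$ with marginals $\nu$ such that
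\[ E|X_t^i-Y_t^i|\leq t\Big(6\delta+12\sqrt{\frac{q}{q-1}\,m\delta}\Big)\qquad\text{for all }i,t. \]
\item Assume that $\mu$ and $\nu$ are supported in $[0,1]$. Then the randomization carries a martingale $Y$ with marginals $\nu$ such that
\[ E|X_t^i-Y_t^i|\leq 71\,t\sqrt{\zeta(\mu,\nu)+\varepsilon}\qquad\text{for all }i,t. \]
\item Assume only that $X$ is a martingale. If the systems $\nu^n$ are admissible and $\W(\mu,\nu^n)\to0$, then the randomization carries martingales $Y^n$ with marginals $\nu^n$ such that $E|X-Y^n|\to0$.
\end{enumerate}
\end{theorem}

We assume neither densities, nor irreducibility, nor any regularity of conditional laws. Note also that the exponent does not depend on $T$, although a naive iteration would lose a square root at every date.

From now on $c$ is $L$-Lipschitz. Let $V_\varepsilon(\mu)$ be the supremum of $E[c(X)]$ over all processes with marginals $\mu$ and defect at most $\varepsilon$. This is the relaxation behind the numerical schemes of \cite{GuOb,EGLO}. For an American option with $L$-Lipschitz payoffs $c_t(x_{1:t})$, the value in a given model is $\sup_\tau E[c_\tau(X_{1:\tau})]$, where $\tau$ runs over the stopping times. As in \cite{HoNe}, its upper and lower price bounds are the supremum and infimum of this value over all martingales with marginals $\mu$, on arbitrary filtered spaces.

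\begin{corollary}[Price bounds]\label{cor:prices}
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}[(a)]
\item If $\mu,\nu$ are admissible and all their absolute moments of order $q>1$ are at most $m^q$, then
\[ |V(\mu)-V(\nu)|\leq CLdT^2\sqrt{\frac{q}{q-1}\,m\,\W(\mu,\nu)}. \]
\item If $\mu,\nu$ are admissible and supported in $[0,1]$, then
\[ |V(\mu)-V(\nu)|\leq CLdT^2\sqrt{\zeta(\mu,\nu)}. \]
If their call prices agree at the strikes $0,1/k,\dots,1$, then the right hand side is at most $CLdT^2/k$.
\item The estimates in (a) and (b) also hold for the upper and the lower price bound of an American option.
\item If $\mu,\nu$ are supported in $[0,1]$, $\nu$ is admissible and $\varepsilon\geq2\W(\mu,\nu)$, then
\[ |V_\varepsilon(\mu)-V(\nu)|\leq CLdT^2\sqrt\varepsilon. \]
\end{enumerate}
\end{corollary}

\begin{example}\label{ex:sharp}
For each of the following payoffs there are admissible systems $\mu,\nu$ on $[0,1]$ with $\W(\mu,\nu)>0$ arbitrarily small and $V(\nu)-V(\mu)\geq c_0\sqrt{\W(\mu,\nu)}$, where $c_0>0$ is absolute.
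\begin{enumerate}[(a)]
\item $d=1$, $T=2$ and $c(x)=|x_2-x_1|$.
\item $d=2$, $T=2$ and $c(x)=(x_2^1-x_1^1)(x_2^2-x_1^2)$.
\item $d=1$, $T=3$ and $c(x)=(x_2-x_1)(x_3-x_2)^2$.
\end{enumerate}
Thus the exponent $1/2$ is optimal. For one asset and two dates, smooth payoffs are known to behave better \cite{GuOb}. By (b) and (c), this improvement disappears as soon as one asset or one date is added. The proofs are in Section \ref{sec:aux}.
\end{example}

The martingale $Y$ of Theorem \ref{thm:main} lives in a filtration that is larger than its own. Our second main result concerns the laws themselves. We say that a law $\pi$ on $([0,1]^d)^T$ has \emph{Lipschitz kernels} if there are versions of $\pi_{x_{1:t}}:=\Law(X_{t+1}|X_{1:t}=x_{1:t})$, with $X\sim\pi$, that are Lipschitz in $x_{1:t}$ with respect to $\W$.

\begin{theorem}[Adapted approximation]\label{thm:aw}
Let $\mu$ be admissible and $\pi\in\M(\mu)$.
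\begin{enumerate}[(i)]
\item If the systems $\nu^n$ are admissible and $\W(\mu,\nu^n)\to0$, then there are $\pi^n\in\M(\nu^n)$ with $\AW(\pi,\pi^n)\to0$.
\item If $\pi$ is supported in $([0,1]^d)^T$ and has Lipschitz kernels, then for every admissible $\nu$ on $[0,1]$ there is $\pi'\in\M(\nu)$ with
\[ \AW(\pi,\pi')\leq C\sqrt{\zeta(\mu,\nu)}. \]
Here $C$ depends only on $d$, $T$ and the Lipschitz constants.
\end{enumerate}
\end{theorem}

Without control of the kernels there is no uniform rate in (i); see Example \ref{ex:norate}.

Finally, suppose that $\mu$ is unknown and that we observe $N$ i.i.d.\ samples from each $\mu_t^i$. The samples for different pairs $(i,t)$ may be dependent.

\begin{theorem}[Minimax rate]\label{thm:minimax}
There are an absolute constant $C$ and an explicit admissible estimator $\widehat\mu^N$, supported on $\lceil N^{1/4}\rceil+1$ grid points, such that
\[ P\Big[|V(\widehat\mu^N)-V(\mu)|>CLdT^2\big(N^{-1/4}+r\big)\Big]\leq2dT\exp(-2Nr^4) \]
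for all admissible $\mu$ on $[0,1]$, all $N\geq1$ and all $r>0$. Conversely, for $c(x)=|x_2^1-x_1^1|$ and independent samples, every estimator $\widehat V$ satisfies
\[ \sup_\mu E|\widehat V-V(\mu)|\geq\frac{1}{72}N^{-1/4}, \]
where the supremum runs over the admissible systems on $[0,1]$.
\end{theorem}

In particular $E|V(\widehat\mu^N)-V(\mu)|$ is of order at most $LdT^2(\log(2dT)/N)^{1/4}$, and $V(\widehat\mu^N)$ is the value of a finite linear program.

\begin{remark}
It is essential that only one-dimensional marginals are prescribed, which is the information contained in vanilla options. If the joint law of $X_t\in\R^d$ is prescribed and $d\geq2$, then even continuity fails \cite{BrJu}. We do not claim that the dependence of our constants on $T$ is optimal.
\end{remark}

\subsection{Connection with existing literature}

\subsubsection{Stability of martingale transport}
The problem $V(\mu)$ goes back to \cite{BHP,GHT}, and its version with several assets is studied in \cite{EGLO}. The question of stability was put forward by Alfonsi, Corbetta and Jourdain \cite{ACJ}, after Juillet \cite{Ju} had treated the left-curtain coupling. For $d=1$ and $T=2$, continuity of $V$ was proved by Backhoff-Veraguas and Pammer \cite{BaPa} and by Wiesel \cite{Wi}. Beiglb\"ock, Jourdain, Margheriti and Pammer \cite{BJMP1} proved the case $d=1$, $T=2$ of Theorem \ref{thm:aw}(i) and applied it to weak martingale transport in \cite{BJMP2}. Jourdain and Pammer \cite{JoPa} allowed for additional information at the first date, with applications to American options and VIX futures. The general results in \cite{BaPa,Wi,BJMP1,BJMP2,JoPa} are qualitative.

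The closest quantitative result is due to Guo and Ob\l\'oj \cite{GuOb}. They prove convergence of the relaxed values in general. For $d=1$, $T=2$ and payoffs with a bounded second derivative in $x_2$, they obtain a rate, which is linear for compactly supported marginals; see also the regularity theory for dual optimizers in \cite{BLO}. In this special case a square root bound on $V$ for Lipschitz payoffs can be reached by smoothing the payoff, and we do not claim it as new. To our knowledge, no general rate for the exact problem was known for several dates, for several assets, for American options, or in adapted Wasserstein distance. Zhou, Blanchet and Glynn \cite{ZBG} obtain the statistical rate $N^{-1/2}$ for a problem with relaxed marginal constraints. Theorem \ref{thm:minimax} shows that this rate is unattainable for the exact problem.

\subsubsection{Partitions and conditional laws}
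Our use of partitions resembles the construction of the adapted empirical measure by Backhoff, Bartl, Beiglb\"ock and Wiesel \cite{BBBW}. There, conditional laws that cannot be controlled point by point are controlled on the cells of a partition. The price is the diameter of a cell, and it is balanced against an error that grows with the number of cells. The estimate then proceeds one date at a time, through the kernels.

We partition the strikes of the dual problem. The difficulty is that a dual variable may have arbitrarily large convexity. We show that each single conditional law uses at most two units of it. Once the strikes are grouped into cells, the convexity can therefore be capped at two units per cell, simultaneously for all conditional laws. With $k$ cells the resulting error is of order $1/k+k\delta$. The proof of Theorem \ref{thm:aw} uses the approximation of kernels on cells and Lemma 3.1 from \cite{BBBW}.

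Three other ingredients are borrowed. We use duality for weak transport \cite{GRST,BBP}. Discarding a convex part of a dual variable by means of the convex order is familiar from \cite{BNT,BLO}. The mean preserving projection onto a grid is used, for instance, in \cite{DoSo}.

\subsection{Organization of the paper}
Section \ref{sec:notation} collects notation and standard tools. Theorem \ref{thm:main} and Corollary \ref{cor:prices} are proved in Section \ref{sec:main}. Sections \ref{sec:aw} and \ref{sec:minimax} derive Theorems \ref{thm:aw} and \ref{thm:minimax} from them. The examples are treated in Section \ref{sec:aux}.

\section{Notation and preparations}\label{sec:notation}

We write $\rho(f):=\int f\,d\rho$, and $\bar\rho$ for the mean of $\rho\in\Pone(\R)$. Recall that $\rho\leq_c\rho'$ if and only if $\bar\rho=\bar\rho'$ and $C_\rho\leq C_{\rho'}$. For any $\rho,\rho'$, the function $D:=C_\rho-C_{\rho'}$ satisfies
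\[ \sup|D|\leq\int|D'(z)|\,dz=\W(\rho,\rho'). \]
If $f$ is convex and Lipschitz, then $f''$ is a finite measure, and Fubini's theorem gives
\begin{equation}\label{eq:ibp}
\rho'(f)-\rho(f)=\int(C_{\rho'}-C_\rho)\,df''\qquad\text{whenever }\bar\rho=\bar\rho'.
\end{equation}

For $\kappa\in\Pone(\R)$ set $G_\kappa(z):=C_\kappa(z)-(\bar\kappa-z)^+$. This function is nonnegative, bounded and $1$-Lipschitz. Almost everywhere,
\begin{equation}\label{eq:Gprime}
G_\kappa'(z)=\kappa((-\infty,z])\ \text{ for }z<\bar\kappa,\qquad G_\kappa'(z)=-\kappa((z,\infty))\ \text{ for }z>\bar\kappa.
\end{equation}
A \emph{partition} $\J$ is a finite partition of $\R$ into intervals, called cells. The cost of using $\J$ for $\kappa$ is
\[ \omega_\J(\kappa):=\max_{J\in\J}\Big(\sup_JG_\kappa-\inf_JG_\kappa\Big). \]

Let $\Psi$ be the set of continuous functions $\psi\colon\R\to\R$ that are bounded below and grow at most linearly. We use the following existence and duality theorem.

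\begin{theorem}[\cite{BBP}]\label{thm:duality}
Let $\Lambda$ be a probability on a Polish space $\mathcal Z$ and let $\nu'\in\Pone(\R)$. Let $\Gamma\colon\mathcal Z\times(\Pone(\R),\W)\to[0,\infty]$ be jointly lower semicontinuous and convex in its second argument. Then
\[ \min_{(p_z)}\int\Gamma(z,p_z)\,\Lambda(dz)=\sup_{\psi\in\Psi}\Big(\int\inf_{p\in\Pone(\R)}\big(p(\psi)+\Gamma(z,p)\big)\,\Lambda(dz)-\nu'(\psi)\Big), \]
where the minimum runs over the kernels with $\int p_z\,\Lambda(dz)=\nu'$ and is attained.
\end{theorem}

We also need the \emph{conditional quantile coupling}. Let $\G$ be a $\sigma$-field, $X'$ an integrable random variable and $\kappa:=\Law(X'|\G)$. Let $\kappa'$ be a $\G$-measurable random element of $\Pone(\R)$, and let $U$ be uniform and independent of $\G\vee\sigma(X')$. Denote distribution functions by $F$ and put
\[ \widetilde U:=(1-U)F_\kappa(X'-)+UF_\kappa(X'),\qquad Y':=F_{\kappa'}^{-1}(\widetilde U). \]
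Given $\G$, the variable $\widetilde U$ is uniform and $X'=F_\kappa^{-1}(\widetilde U)$. Hence
\begin{equation}\label{eq:quantile}
\Law(Y'|\G)=\kappa'\qquad\text{and}\qquad E|X'-Y'|=E[\W(\kappa,\kappa')].
\end{equation}

For $\rho$ on $[0,1]$, the \emph{grid projection} $\rho^{(k)}$ splits the mass at each point between the two neighbouring points of $\{0,1/k,\dots,1\}$ so that the mean is preserved. Its call function interpolates $C_\rho$ linearly between the grid points. Therefore the projection preserves the convex order, and by \eqref{eq:ibp}
\begin{equation}\label{eq:grid}
\zeta(\rho,\rho^{(k)})=\frac12\int x^2\,(\rho^{(k)}-\rho)(dx)\leq\frac1{8k^2}.
\end{equation}

The first inequality below is a variant of the comparison between Wasserstein and Zolotarev distances in \cite{Rio}.

\begin{lemma}\label{lem:zeta}
Let $\rho,\rho'$ be supported in $[0,1]$, let $D:=C_\rho-C_{\rho'}$, and divide $[0,1]$ into intervals $J_1,\dots,J_k$ of length $\eta=1/k$. Then
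\[ \W(\rho,\rho')\leq\frac{4\zeta(\rho,\rho')}\eta+2\eta,\qquad\sum_{j=1}^k\sup_{J_j}|D|\leq\frac{\zeta(\rho,\rho')}\eta+\W(\rho,\rho'). \]
\end{lemma}
\begin{proof}
On the interior of $J_j$, the oscillation of $D'=F_\rho-F_{\rho'}$ is at most $o_j:=(\rho+\rho')(\mathrm{int}\,J_j)$. If $D'$ changes sign there, then $|D'|\leq o_j$. Otherwise $D$ is monotone on $J_j$, so that $\int_{J_j}|D|\geq\frac{\eta^2}4\inf_{\mathrm{int}\,J_j}|D'|$. In both cases
\[ \int_{J_j}|D'|\leq\frac4\eta\int_{J_j}|D|+\eta o_j. \]
Summation over $j$ gives the first claim. For the second, sum the inequalities $\sup_{J_j}|D|\leq\eta^{-1}\int_{J_j}|D|+\int_{J_j}|D'|$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The first two lemmas bound the dual problem for a single time step. The third converts this bound into a construction, which we then iterate.

For $\psi\in\Psi$, let $\chi$ be the largest convex minorant of $\psi$. It is finite and Lipschitz, since $\psi$ is bounded below and grows at most linearly. Let
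\[ g(z):=\inf_{w\in\R}\big(\psi(w)-\chi(w)+2|z-w|\big) \]
be the largest $2$-Lipschitz minorant of $\psi-\chi\geq0$. In particular $\chi+g\leq\psi$.

\begin{lemma}\label{lem:envelope}
Let $s\in\R$ and let $f\leq\psi$ be such that $f-s\,\id$ is $1$-Lipschitz. Then there is a convex function $h\leq\chi$ such that $h-s\,\id$ is $1$-Lipschitz and
\[ h''\leq\chi'',\qquad h''(\R)\leq2,\qquad f\leq h+g. \]
\end{lemma}
\begin{proof}
The functions $\psi$ and $\chi$ have the same affine minorants, and hence the same conjugate $\chi^*(r)=\sup_w(rw-\psi(w))$.

We first check that $\chi^*(r)<\infty$ for some $r\in[s-1,s+1]$. If $|s|\leq1$, take $r=0$. If $s>1$, take $r=s-1$: then $\psi(w)\geq f(w)\geq f(0)+rw$ for $w\geq0$, and $\psi(w)\geq\inf\psi+rw$ for $w\leq0$. The case $s<-1$ is symmetric. Consequently
\[ h(z):=\sup_{|r-s|\leq1}\big(rz-\chi^*(r)\big) \]
is a finite convex minorant of $\chi$ with slopes in $[s-1,s+1]$. This gives $h''(\R)\leq2$.

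Split $\R$ into three consecutive, possibly empty, intervals $I_-,I_0,I_+$. On $I_-$ all subgradients of $\chi$ are smaller than $s-1$, on $I_+$ they are all larger than $s+1$, and at each point of $I_0$ some subgradient lies in $[s-1,s+1]$. Then $h=\chi$ on $I_0$. For $z\in I_+$, the concave function $r\mapsto rz-\chi^*(r)$ is maximal at some $r>s+1$, so that
\[ h(z)=(s+1)z-\chi^*(s+1). \]
Similarly, $h$ is affine with slope $s-1$ on $I_-$. Thus $h'$ is obtained by truncating $\chi'$ to $[s-1,s+1]$, which shows $h''\leq\chi''$.

Next we claim that $f\leq h$ on $I_+$. Fix $z\in I_+$ and put $r:=s+1$. As all subgradients of $\chi$ at $z$ exceed $r$,
\[ \inf_{w\geq z}(\psi(w)-rw)\geq\chi(z)-rz>-\chi^*(r)=\inf_{w\in\R}(\psi(w)-rw). \]
The last infimum can therefore be restricted to $w<z$. For such $w$ we have $f(z)\leq f(w)+r(z-w)\leq\psi(w)+r(z-w)$, and so $f(z)\leq rz-\chi^*(r)=h(z)$. By symmetry, $f\leq h$ on $I_-$ as well.

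On $I_0$ we have $f-h=f-\chi\leq\psi-\chi$. Altogether $f-h\leq\psi-\chi$ on $\R$. Since $f-h$ is $2$-Lipschitz, it follows that $f-h\leq g$.
\end{proof}

We now bring in the partition. For $y\in\R$ and $\kappa\in\Pone(\R)$, define
\[ \Phi(y,\kappa):=\inf\big\{p(\psi)+\W(\kappa,p):p\in\Pone(\R),\ \bar p=y\big\}. \]

\begin{lemma}\label{lem:cells}
Let $\psi\in\Psi$ and let $\J$ be a partition. There is a measure $0\leq\alpha\leq\chi''$ with $\alpha(J)\leq2$ for all $J\in\J$ such that
\[ \Phi(y,\kappa)\leq|\bar\kappa-y|+\chi(y)+\kappa(g)+\int G_\kappa\,d\alpha+2\omega_\J(\kappa) \]
for all $y\in\R$ and all $\kappa\in\Pone(\R)$.
\end{lemma}
\begin{proof}
On each cell $J$, let $\alpha$ be the multiple of $\chi''$ that has mass $\min\{\chi''(J),2\}$. This measure does not depend on $y$ and $\kappa$. Now fix $y$ and $\kappa$, and write $x:=\bar\kappa$.
\begin{enumerate}[(a)]
\item The function $\Phi(\cdot,\kappa)$ is finite and convex on $\R$. Let $s$ be a subgradient at $y$. Then
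\[ \Phi(y,\kappa)-sy\leq p(\psi-s\,\id)+\W(\kappa,p)\qquad\text{for all }p\in\Pone(\R). \]
Let $(w_j)$ be dense in $\R$ and set
\[ f_n(z):=\min_{j\leq n}\big(\psi(w_j)+s(z-w_j)+|z-w_j|\big). \]
Take for $p$ the image of $\kappa$ under the map that sends $z$ to the first minimizing $w_j$. This gives $\Phi(y,\kappa)\leq s(y-x)+\kappa(f_n)$. The functions $f_n$ decrease to a function $f\leq\psi$, and by monotone convergence
\begin{equation}\label{eq:multiplier}
\Phi(y,\kappa)\leq s(y-x)+\kappa(f).
\end{equation}
In particular $f$ is not identically $-\infty$. Since every $f_n-s\,\id$ is $1$-Lipschitz, $f$ is finite and $f-s\,\id$ is $1$-Lipschitz.

\item Let $h$ be given by Lemma \ref{lem:envelope}. By \eqref{eq:ibp}, $\kappa(h)=h(x)+\int G_\kappa\,dh''$. Moreover,
\[ h(x)+s(y-x)\leq h(y)+|x-y|\leq\chi(y)+|x-y|. \]
Inserting $f\leq h+g$ in \eqref{eq:multiplier} therefore yields
\begin{equation}\label{eq:beforecells}
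\Phi(y,\kappa)\leq|x-y|+\chi(y)+\kappa(g)+\int G_\kappa\,dh''.
\end{equation}

\item For every cell we have $h''(J)\leq\min\{\chi''(J),2\}=\alpha(J)$. As $G_\kappa\geq0$,
\[ \int_JG_\kappa\,dh''\leq h''(J)\Big(\inf_JG_\kappa+\omega_\J(\kappa)\Big)\leq\int_JG_\kappa\,d\alpha+h''(J)\,\omega_\J(\kappa). \]
Sum over $J$, use $h''(\R)\leq2$, and insert the result in \eqref{eq:beforecells}.\qedhere
\end{enumerate}
\end{proof}

In the next lemma, the error inherited from the past enters with constant one and outside any square root. This is why the exponent does not deteriorate with $T$.

\begin{lemma}\label{lem:step}
Let $\G$ be a $\sigma$-field and let $X'$ be an integrable random variable. Set $X:=E[X'|\G]$ and $\kappa:=\Law(X'|\G)$, and denote the laws of $X$ and $X'$ by $\rho$ and $\rho'$. Let $Y$ be $\G$-measurable with law $\sigma$, where $\sigma\leq_c\sigma'$ in $\Pone(\R)$. Let $U$ be uniform and independent of $\G$ and $X'$ jointly, and let $\J$ be a partition.

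Then there is $Y'\sim\sigma'$, measurable with respect to $\G$, $X'$ and $U$, such that $E[Y'|\G]=Y$ and
\begin{equation}\label{eq:step}
E|X'-Y'|\leq E|X-Y|+2\W(\rho',\sigma')+2E[\omega_\J(\kappa)]+2\sum_{J\in\J}\sup_J|H|,
\end{equation}
where $H:=(C_{\rho'}-C_\rho)-(C_{\sigma'}-C_\sigma)$.
\end{lemma}
\begin{proof}
We apply Theorem \ref{thm:duality} with $\mathcal Z:=\R\times\Pone(\R)$, $\Lambda:=\Law(Y,\kappa)$, $\nu':=\sigma'$ and
\[ \Gamma((y,\kappa),p):=\begin{cases}\W(\kappa,p)&\text{if }\bar p=y,\\ \infty&\text{otherwise.}\end{cases} \]
This function is convex in $p$, and it is lower semicontinuous because the mean is continuous on $\Pone(\R)$. The dual value is the supremum of $E[\Phi(Y,\kappa)]-\sigma'(\psi)$ over $\psi\in\Psi$.

Fix $\psi$. We have $\bar\kappa=X$, $E[\kappa(g)]=\rho'(g)$ and $E[G_\kappa(z)]=C_{\rho'}(z)-C_\rho(z)$. Hence Lemma \ref{lem:cells} and $\psi\geq\chi+g$ give
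\begin{align*}
E[\Phi(Y,\kappa)]-\sigma'(\psi)&\leq E|X-Y|+\big(\rho'(g)-\sigma'(g)\big)+2E[\omega_\J(\kappa)]\\
&\quad+\int(C_{\rho'}-C_\rho)\,d\alpha-\big(\sigma'(\chi)-\sigma(\chi)\big).
\end{align*}
Since $g$ is $2$-Lipschitz, $\rho'(g)-\sigma'(g)\leq2\W(\rho',\sigma')$. By \eqref{eq:ibp}, the convex order and $\alpha\leq\chi''$,
\[ \sigma'(\chi)-\sigma(\chi)=\int(C_{\sigma'}-C_\sigma)\,d\chi''\geq\int(C_{\sigma'}-C_\sigma)\,d\alpha. \]
The last two terms in the estimate therefore add up to at most $\int H\,d\alpha\leq2\sum_J\sup_J|H|$. This shows that the dual value is bounded by the right hand side of \eqref{eq:step}, which is finite.

Let $(p_z)$ be an optimal kernel and put $\kappa':=p_{(Y,\kappa)}$. Then $\kappa'$ is $\G$-measurable, has mean $Y$ almost surely, and averages to $\sigma'$. Moreover, $E[\W(\kappa,\kappa')]$ is at most the right hand side of \eqref{eq:step}. The conditional quantile coupling \eqref{eq:quantile} produces $Y'$.
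\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a partition $\J$. We construct each coordinate of $Y$ separately, always with respect to the full filtration $(\G_t)$, and we drop the index $i$.

Let $Y_1\sim\nu_1$ be the quantile coupling with $X_1$, built from $U_1$. Suppose that a $\G_t$-measurable $Y_t\sim\nu_t$ has been constructed. Apply Lemma \ref{lem:step} with
\[ \G=\G_t,\quad X'=X_{t+1},\quad Y=Y_t,\quad\sigma'=\nu_{t+1},\quad U=U_{t+1}. \]
We obtain a $\G_{t+1}$-measurable $Y_{t+1}\sim\nu_{t+1}$ with $E[Y_{t+1}|\G_t]=Y_t$. The resulting $\R^d$-valued process is a $(\G_t)$-martingale with marginals $\nu$.

Write $e_t:=E|X_t-Y_t|$ and $\kappa_t:=\Law(X_{t+1}|\G_t)$. Let $\rho_t$ be the law of $E[X_{t+1}|\G_t]=E[X_{t+1}|\F_t]$. This variable is within $\varepsilon$ of $X_t$ in $L^1$, so $\W(\rho_t,\mu_t)\leq\varepsilon$. We have $e_1=\W(\mu_1,\nu_1)$, and \eqref{eq:step} gives
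\begin{equation}\label{eq:recursion}
e_{t+1}\leq e_t+\varepsilon+2\W(\mu_{t+1},\nu_{t+1})+2E[\omega_\J(\kappa_t)]+2\sum_{J\in\J}\sup_J|H_t|,
\end{equation}
where $H_t=(C_{\mu_{t+1}}-C_{\nu_{t+1}})-(C_{\rho_t}-C_{\nu_t})$. With $\delta:=\W(\mu,\nu)+\varepsilon$ we have $|H_t|\leq2\delta$, and hence
\begin{equation}\label{eq:recursion2}
e_{t+1}\leq e_t+2\delta+4|\J|\delta+2E[\omega_\J(\kappa_t)].
\end{equation}
If $\delta=0$, we can take $Y=X$. Otherwise it remains to choose $\J$.

\begin{enumerate}[(i)]
\item Let $\varphi(z):=1+|z/m|^q$. We claim that, for every $\kappa$,
\[ \varphi(z)|G_\kappa'(z)|\leq\kappa(\varphi)\qquad\text{for almost all }z. \]
By symmetry we may assume $z>\bar\kappa$. If $z\geq0$, the claim follows from \eqref{eq:Gprime} and Markov's inequality. If $\bar\kappa<z<0$, then $\varphi(z)\leq\varphi(\bar\kappa)\leq\kappa(\varphi)$ by Jensen's inequality, and $|G'_\kappa|\leq1$.

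Set $A:=\int dz/\varphi(z)\leq2qm/(q-1)$ and $k:=\lceil\sqrt{A/\delta}\,\rceil$. Let $\J$ consist of $k$ cells with $\int_Jdz/\varphi(z)=A/k$. The claim shows that $\omega_\J(\kappa)\leq\kappa(\varphi)A/k$, and so $E[\omega_\J(\kappa_t)]\leq2A/k$. By \eqref{eq:recursion2},
\[ e_{t+1}-e_t\leq2\delta+4k\delta+\frac{4A}k\leq6\delta+8\sqrt{A\delta}. \]
Since $e_1\leq\delta$ and $8\sqrt2\leq12$, the assertion follows.

\item Set $\theta:=\zeta(\mu,\nu)+\varepsilon>0$. The defect is at most $1$, so we may assume $\varepsilon\leq1$. Then $\theta\leq2$ and $\varepsilon\leq\sqrt\theta$. With $k:=\lceil\theta^{-1/2}\rceil$ and $\eta:=1/k$ we have $\sqrt\theta/2\leq\eta\leq\sqrt\theta$.

Let $\J$ consist of $k$ cells of length $\eta$ covering $[0,1]$ and of the two remaining half-lines. The functions $G_{\kappa_t}$ and $H_t$ vanish on the half-lines, and $\omega_\J(\kappa_t)\leq\eta$. Each of the pairs $(\mu_s,\nu_s)$ and $(\rho_s,\nu_s)$ has $\zeta$-distance at most $\theta$. For each of them, the two quantities in Lemma \ref{lem:zeta} are therefore at most $10\sqrt\theta$ and $12\sqrt\theta$, respectively. Thus $e_1\leq10\sqrt\theta$, and \eqref{eq:recursion} gives
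\[ e_{t+1}-e_t\leq(1+20+2+48)\sqrt\theta=71\sqrt\theta. \]

\item Given $\eta,R>0$, let $\J$ consist of finitely many cells of length at most $\eta$ covering $[-R,R]$ and of the two remaining half-lines. On the half-lines, $0\leq G_\kappa\leq\int(|w|-R)^+\kappa(dw)$. Hence
\[ E[\omega_\J(\kappa_t)]\leq\eta+E(|X_{t+1}|-R)^+. \]
For fixed $\J$, the other error terms in \eqref{eq:recursion2} vanish as $\W(\mu,\nu^n)\to0$. Letting $\eta\to0$ and $R\to\infty$, we see that the infimum of $E|X-Y|$ over the martingales $Y$ with marginals $\nu^n$ tends to zero.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prices}]
Let $X$ and $Y$ be as in Theorem \ref{thm:main}. Then $Y$ is also a martingale in its own filtration, so its law belongs to $\M(\nu)$. Moreover,
\[ E[c(X)]\leq E[c(Y)]+L\sum_{i,t}E|X_t^i-Y_t^i|. \]
Taking the supremum over $X$, and then exchanging $\mu$ and $\nu$, proves (a) and the first part of (b). In (a) we use $\W(\mu,\nu)\leq2m$ to absorb the linear term. If the call prices agree on the grid, then $\mu$ and $\nu$ have the same grid projections, and \eqref{eq:grid} gives $\zeta(\mu,\nu)\leq1/(4k^2)$.

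For (c), note that $X$ has the same Snell envelope for $(\F_t)$ and for $(\G_t)$. For every $(\G_t)$-stopping time, the expected payoffs of $X$ and $Y$ differ by at most $LE|X-Y|$. Hence for every model with marginals $\mu$ there is a model with marginals $\nu$ whose value differs by at most this amount, and vice versa.

In (d), the upper bound on $V_\varepsilon(\mu)$ follows in the same way from Theorem \ref{thm:main}(ii), since $\zeta(\mu,\nu)\leq\varepsilon/2$. The lower bound is the elementary direction from \cite{GuOb}. Start from a martingale with marginals $\nu$, and move each coordinate to the law $\mu_t^i$ by a quantile coupling built from $U_t^i$. The new process has defect at most $2\W(\mu,\nu)\leq\varepsilon$. Its expected payoff differs from the original one by at most $LdT\,\W(\mu,\nu)\leq LdT\sqrt\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm:aw}}\label{sec:aw}

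Let $X$ be the canonical process under $\pi$, with its natural filtration. We use two elementary facts about integrable random vectors $\xi,\xi'$. First,
\begin{equation}\label{eq:cond1}
E\big[\W(\Law(\xi|\G_t),\Law(\xi'|\G_t))\big]\leq E|\xi-\xi'|.
\end{equation}
Second, if $\mathcal H\subset\G_t$ and $K$ is an $\mathcal H$-measurable random probability, then convexity of $\W$ gives
\begin{equation}\label{eq:cond2}
E\big[\W(\Law(\xi|\mathcal H),K)\big]\leq E\big[\W(\Law(\xi|\G_t),K)\big].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:aw}]
\hfill
\begin{enumerate}[(i)]
\item Let $Y^n$ be given by Theorem \ref{thm:main}(iii), and let $\pi^n\in\M(\nu^n)$ be its law. For $t<T$, put
\[ K_t:=\Law(X_{t+1:T}|X_{1:t}),\qquad K_t^n:=\Law(Y^n_{t+1:T}|Y^n_{1:t}). \]
The topology of $\AW$ coincides with the first order version of Hellwig's information topology \cite{BBBE}. That is, $\AW(\pi,\pi^n)\to0$ if and only if, for every $t<T$, the law of $(Y^n_{1:t},K_t^n)$ converges to that of $(X_{1:t},K_t)$ in the first order Wasserstein distance on $(\R^d)^t\times\Pone((\R^d)^{T-t})$. It therefore suffices to show that $E[\W(K_t^n,K_t)]\to0$.

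Let $\eta>0$. Since $\Pone$ is separable, $K_t$ can be approximated in mean by functions of $X_{1:t}$ with finitely many values. Their level sets can be approximated in measure by finite unions of boxes whose boundaries are null for the law of $X_{1:t}$. Hence there is a map $F$, constant on the cells of a finite partition with null boundaries, such that
\[ E[\W(K_t,F(X_{1:t}))]\leq\eta. \]
This map has finite range and is almost surely continuous at $X_{1:t}$. Therefore $E[\W(F(X_{1:t}),F(Y^n_{1:t}))]\to0$.

Now use \eqref{eq:cond2} with $\mathcal H=\sigma(Y^n_{1:t})$, then \eqref{eq:cond1} and $K_t=\Law(X_{t+1:T}|\G_t)$. This gives
\[ E[\W(K_t^n,F(Y^n_{1:t}))]\leq E|X-Y^n|+E[\W(K_t,F(Y^n_{1:t}))]\leq\eta+o(1). \]
By the triangle inequality, $\limsup_nE[\W(K_t^n,K_t)]\leq2\eta$, and $\eta$ was arbitrary.

\item Let $Y$ be given by Theorem \ref{thm:main}(ii), and let $\pi'$ be its law. Since $\pi$ has Lipschitz kernels, say with constant $L_0$, \cite[Lemma 3.1]{BBBW} states that
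\[ \AW(\pi,\pi')\leq C\,\W(\Law(X_1),\Law(Y_1))+C\sum_{t=1}^{T-1}E\big[\W(\pi_{Y_{1:t}},\pi'_{Y_{1:t}})\big], \]
with $C$ depending only on $d$, $T$ and $L_0$. By \eqref{eq:cond2} and \eqref{eq:cond1}, the $t$-th summand is at most
\[ E\big[\W(\pi_{Y_{1:t}},\Law(Y_{t+1}|\G_t))\big]\leq L_0E|X_{1:t}-Y_{1:t}|+E|X_{t+1}-Y_{t+1}|. \]
The bound of Theorem \ref{thm:main}(ii) finishes the proof.\qedhere
\end{enumerate}
\end{proof}

\section{Proof of Theorem \ref{thm:minimax}}\label{sec:minimax}

We first define the estimator, separately for each asset. Let $\widehat C_t$ be the call function of the empirical measure at date $t$, and let $\widehat m_t:=\widehat C_t(0)$ be its mean. For $z\in[0,1]$, set
\[ \widetilde C_t(z):=\max\Big\{(\widehat m_1-z)^+,\ \max_{s\leq t}\big(\widehat C_s(z)-|\widehat m_s-\widehat m_1|\big)\Big\}. \]
This function is convex with slopes in $[-1,0]$, and it satisfies $\widetilde C_t(0)=\widehat m_1$ and $\widetilde C_t(1)=0$. It is thus the call function of a probability on $[0,1]$ with mean $\widehat m_1$. Since $\widetilde C_t$ increases with $t$, these probabilities increase in convex order. Let $\widehat\mu^N$ consist of their grid projections with $k:=\lceil N^{1/4}\rceil$.

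\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Let $e$ be the largest uniform distance between an empirical and the corresponding true distribution function, over all $i$ and $t$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Ma} and a union bound give
\[ P[e>r^2]\leq2dT\exp(-2Nr^4). \]
On $[0,1]$ we have $|\widehat C_s-C_{\mu_s}|\leq e$, and in particular $|\widehat m_s-\widehat m_1|\leq2e$. As $\mu$ is admissible, it follows that
\[ C_{\mu_t}-3e\leq\widetilde C_t\leq C_{\mu_t}+e. \]
Together with \eqref{eq:grid}, this yields $\zeta(\widehat\mu^N,\mu)\leq3e+N^{-1/2}/8$. The upper bound now follows from Corollary \ref{cor:prices}(b).

For the lower bound, take $\lambda,\lambda'$ from the introduction with $k:=\lceil2N^{1/4}\rceil\leq3N^{1/4}$. Consider two systems $\mu,\nu$ in which the first asset has marginals $(\lambda,\lambda)$ and $(\lambda,\lambda')$, respectively, at the first two dates. In both systems it has the marginal $(\delta_0+\delta_1)/2$ at all later dates, and all other assets are constant. Both systems are admissible. By \eqref{eq:intro}, $V(\mu)=0$ and $V(\nu)\geq1/(6k)$.

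The density $d\lambda'/d\lambda$ takes only the values $1\pm2/k^2$, by \eqref{eq:lambda} below. The $\chi^2$-divergence between the laws of the two samples is therefore
\[ (1+4/k^4)^N-1\leq \exp(1/4)-1<1, \]
and their total variation distance is at most $1/2$. Hence every estimator satisfies
\[ E_\mu|\widehat V-V(\mu)|+E_\nu|\widehat V-V(\nu)|\geq\frac12\cdot\frac1{6k}\geq\frac1{36}N^{-1/4}. \qedhere\]
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\begin{proof}[Proof of \eqref{eq:intro} and Example \ref{ex:sharp}]
Write $b_j:=\frac jk(1-\frac jk)$, $a:=\frac1{2(k-1)}$ and $\beta:=(\delta_0+\delta_1)/2$. The step from $Z_1$ to $Z_2$ changes the mass at an interior grid point $j/k$ by $a(b_{j-1}-2b_j+b_{j+1})=-2a/k^2$. It increases the mass at each endpoint by $ab_1=1/(2k^2)$. Thus
\begin{equation}\label{eq:lambda}
\lambda'=\Big(1-\frac2{k^2}\Big)\lambda+\frac2{k^2}\beta.
\end{equation}
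The total variation distance between $\lambda$ and $\lambda'$ is $1/k^2$, and this bounds $\W(\lambda,\lambda')$. Further,
\[ E|Z_2-Z_1|=\frac{2a}k\sum_{j=1}^{k-1}b_j=\frac{k+1}{6k^2}. \]
This proves \eqref{eq:intro}.

In all three examples, the first two marginals of the first asset are $(\lambda,\lambda)$ under $\mu$ and $(\lambda,\lambda')$ under $\nu$, and all other marginals agree. Under $\mu$ the first increment of this asset has variance zero, so $V(\mu)=0$. It remains to show that $V(\nu)\geq c_0/k$ for large $k$.
\begin{enumerate}[(a)]
\item This is \eqref{eq:intro}.

\item Give the second asset the marginals $(\delta_{1/2},\beta)$. Let it move in the direction of $Z_2-Z_1$, and according to an independent fair coin if $Z_2=Z_1$. The pair is a martingale with expected payoff $\frac12E|Z_2-Z_1|$.

\item Take $(\lambda'+\beta)/2$ as the third marginal. Given $Z_2=j/k$ with $0<j<k$, the probabilities of having moved up and of having moved down are $b_{j\mp1}/(1-2/k^2)\leq1/2$. We can thus choose $I\in\{0,1\}$ with $P[I=1|Z_2]=1/2$ such that, at interior points, $I=1$ after an upward move and $I=0$ after a downward move.

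If $I=0$, put $Z_3:=Z_2$. If $I=1$, let $Z_3$ take values in $\{0,1\}$ with conditional mean $Z_2$. Then $(Z_1,Z_2,Z_3)$ is a martingale with marginals $\nu$, and
\[ k\,E\big[(Z_2-Z_1)(Z_3-Z_2)^2\big]=a\sum_{j=1}^{k-1}b_{j-1}b_j\longrightarrow\frac1{60}\qquad\text{as }k\to\infty.\qedhere \]
\end{enumerate}
\end{proof}

\begin{example}\label{ex:norate}
The convergence in Theorem \ref{thm:aw}(i) is not uniform in $\pi$. Let $X_1=1/2\pm\eta$ with equal probabilities, where $0<\eta<1/2$. From $1/2-\eta$ the process stays put, and from $1/2+\eta$ it jumps to $\{0,1\}$ as a martingale. Denote its law by $\pi$ and its marginals by $\mu$, and set $\nu:=(\delta_{1/2},\mu_2)$. Then $\W(\mu,\nu)=\eta$. The only element $\pi'$ of $\M(\nu)$ has the kernel $\mu_2$, and so
\[ \AW(\pi,\pi')\geq\frac12\W(\delta_{1/2-\eta},\mu_2)\geq\frac18. \]
This also explains why the uniform estimates of Theorem \ref{thm:main} let $Y$ keep the information available to $X$.
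\end{example}

\end{document}
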